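\documentclass[12pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\re{{\mathbb R}}
\newcommand\ex{{\mathbb E}}
\newcommand\op{{\mathrm{op}}}
\DeclareMathOperator\sym{Sym}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\sgn{sgn}

\title{The largest cocliques in the graph of the perfect matching polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a largest coclique in the graph of the perfect matching polytope of $K_{2n}$ or of $K_{n,n}$ contains a fraction $4^{-n+o(n)}$ of the vertices, and that the chromatic number is $4^{n+o(n)}$. For $K_{n,n}$ this is the Birkhoff graph, where the base of the exponential was known to lie between $1.97$ and $4$. More generally, we find the exponential order of the largest set of perfect matchings in which no two differ by a single cycle of at least a given length. The proof estimates the weight of a set of permutations on each exterior power of the standard module. We also obtain a stronger lower bound on the field size of maximally recoverable grid codes.
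\end{abstract}

\section{Introduction}

The Erd\H{o}s-Ko-Rado (EKR) theorem for perfect matchings describes the largest cocliques in one graph of the perfect matching association scheme. Godsil and Meagher~\cite{GM} proved it using the least eigenvalue of that graph and the facets of the perfect matching polytope. The graph of this polytope also belongs to the scheme: two perfect matchings are joined by an edge of the polytope exactly when their symmetric difference is a single cycle~\cite{BR,Ch}. In this paper we determine the exponential order of the largest cocliques in this graph.

The EKR theorem has been extended to $t$-intersecting sets of perfect matchings by Lindzey~\cite{L2}, and the $t$-intersection problem for permutations has been solved in all large degrees by Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS}. Lindzey~\cite{L1} also showed that the EKR bound survives if we forbid only those pairs whose union is a Hamilton cycle. When cycles of all lengths are forbidden, even the exponential order has been unknown. For $K_{n,n}$, Kane, Lovett and Rao~\cite{KLR} constructed cocliques of size $n!/4^n$ when $n$ is a power of two, and proved the upper bound $O(n!/\sqrt2^{\,n})$. Coregliano and Jeronimo~\cite{CJ} improved the construction by a subexponential factor, and used linear programming to reduce the upper bound to $O(n!/1.97^n)$. These are the best bounds that we know of. We show that the correct base is $4$, and we find the exponent for every problem between this one and Lindzey's.

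We follow the outline of~\cite{KLR}: pass to a pseudorandom subset by fixing edges, and then count $n$-cycles using the hook characters. The arguments in~\cite{KLR,CJ} need the pseudorandomness constant to be less than $2$. Our estimates for the hook characters allow any constant, provided that no large set of rows is almost always matched to the same set of columns. The main new tools are a moment inequality for linear combinations of minors, and a supermartingale in the exterior algebra.

\section{Perfect matchings and long cycles}

We treat $K_{2n}$ and $K_{n,n}$ together. Let $N$ be the number of perfect matchings, so $N=(2n-1)!!$ or $N=n!$. For $\ell\ge2$, let $\Gamma(n,\ell)$ be the graph on the perfect matchings in which two are adjacent if their symmetric difference is a single cycle with at least $2\ell$ edges. Thus $\Gamma(n,2)$ is the graph of the polytope, and $\Gamma(n,n)$ is the graph studied in~\cite{L1}. We write $\alpha$ for the size of a largest coclique and $\chi$ for the chromatic number.

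Let $H$ be the binary entropy function. Define a continuous function $\rho$ on $[0,1]$ by $\rho(0)=2$ and
\[
\rho(y)=2-2^{1-m}+2^{-m}H(2^my)\qquad\text{for } 2^{-m-1}<y\le2^{-m},\quad m=0,1,\dots.
\]
Equivalently, $\rho(y)$ is the entropy, in bits, of the probability vector
\begin{equation}\label{eq:greedy}
(2^{-1},\,2^{-2},\,\dots,\,2^{-m},\,2^{-m}-y,\,y).
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $2\le\ell\le n$ and $\ell/n\to y$ as $n\to\infty$. For both $K_{2n}$ and $K_{n,n}$,
\[
\alpha(\Gamma(n,\ell))=N\,2^{-\rho(y)n+o(n)},\qquad
\chi(\Gamma(n,\ell))=2^{\rho(y)n+o(n)}.
\]
In particular, the graph of the perfect matching polytope has coclique number $N/4^{n+o(n)}$ and chromatic number $4^{n+o(n)}$.
\end{theorem}

For $y\ge1/2$ we have $\rho(y)=H(y)$. For $y>1/2$ this exponent is attained by the perfect matchings that respect a fixed partition of the vertices into two parts, which are the set-wise analogue of the canonical intersecting sets. We do not determine the $o(n)$ terms.

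\section{The graphs $\Gamma(n,\ell)$}

The graph $\Gamma(n,\ell)$ is vertex transitive. Covering its vertices with random translates of a largest coclique gives
\begin{equation}\label{eq:chi}
N/\alpha\le\chi\le(1+\log N)\,N/\alpha ,
\end{equation}
so the two statements in Theorem~\ref{thm:main} are equivalent. (Logarithms are natural unless a base is shown.) The next lemma gives one direction. It adapts the recursive constructions of~\cite{KLR,CJ}.

\begin{lemma}\label{lem:construction}
If $\ell/n\to y$, then $\chi(\Gamma(n,\ell))\le2^{\rho(y)n+o(n)}$.
\end{lemma}

\begin{proof}
Fix $\ell$ and write $\chi(n)=\chi(\Gamma(n,\ell))$. This is nondecreasing in $n$, and equals $1$ if $n<\ell$. Let $n/2\le m<n$, and split the host graph into two graphs of the same type, on $2m$ and $2(n-m)$ vertices. The proportion of perfect matchings that respect the split is $\binom nm/\binom{2n}{2m}$ or $1/\binom nm$. Both are at least $2^{-nH(m/n)}/(n+1)$.

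Properly colour the perfect matchings of each part with the integers modulo $\chi(m)$, and keep the matchings whose two colours have the most popular sum. If two of these differ by one cycle, then they agree on one part, so they have the same colour on the other. Hence they form a coclique, and by~\eqref{eq:chi},
\[
\chi(n)\le n^4\,2^{nH(m/n)}\chi(m).
\]
Apply this repeatedly with $m=\max\{\lceil n/2\rceil,\ell-1\}$. There are $O(\log n)$ steps, and the exponents sum to $\rho(y)n+o(n)$.
\end{proof}

\begin{lemma}\label{lem:bipartite}
The ratio $\alpha(\Gamma(n,\ell))/N$ for $K_{2n}$ is at most the same ratio for $K_{n,n}$.
\end{lemma}

\begin{proof}
Choose a random copy of $K_{n,n}$ in $K_{2n}$, and then a random perfect matching of it. The result is uniformly distributed. So a coclique for $K_{2n}$ has at least its own density inside some copy of $K_{n,n}$.
\end{proof}

From now on the host graph is $K_{n,n}$. Its edges form the set $\Omega=\{1,\dots,n\}^2$, and we call the two coordinates \textsl{rows} and \textsl{columns}. A perfect matching is identified with a permutation and with its permutation matrix.

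\section{Global measures}

Let $\sigma$ be a random element of $\sym(n)$ with distribution $\mu$. Write $(n)_j=n(n-1)\cdots(n-j+1)$. For a matching $X\subseteq\Omega$ define
\[
R(X)=(n)_{|X|}\Pr(X\subseteq\sigma),
\]
which is $1$ if $\mu$ is uniform. We consider sequences of measures with $n\to\infty$. Such a sequence is \textsl{global} if there are constants $c\ge1$ and $\theta>0$ such that
\begin{align}
R(X)&\le c^{|X|} &&\text{for all }X,\label{eq:g1}\\
R(X)&\le2^{(1-\theta)nH(|X|/n)+o(n)} &&\text{whenever }|X|\le n/2.\label{eq:g2}
\end{align}
Conditions of the first type are standard (see~\cite{KLR,KL,KZ}). The second excludes measures that send a large set of rows to a fixed set of columns. If $\mu$ is global and $\nu\le2\mu$ is a probability measure, then $\nu$ is global, with $2c$ in place of $c$.

Most of the paper is devoted to the following result.

\begin{theorem}\label{thm:global}
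If $\mu$ is global and $n$ is large enough, then the support of $\mu$ contains $\sigma$ and $\tau$ such that $\sigma^{-1}\tau$ is a cycle of length $n$ or $n-1$.
\end{theorem}

List the edges of $\sigma$ in a uniformly random order as $x_1,\dots,x_n$. This sequence is exchangeable. Let $D_m$ be the density of $(x_1,\dots,x_m)$ with respect to the uniform probability measure on $\Omega^m$. For a matching $X$ of size $m$ we have $D_m(X)=R(X)\,n^{2m}/(n)_m^2$. Since $(n)_m\ge(n/e)^m$,
\begin{equation}\label{eq:density}
R(X)\le D_m(X)\le b^m,\qquad\text{where } b=e^2c.
\end{equation}
Put $Y_s=\{x_1,\dots,x_s\}$, and let $p_s$ be the conditional distribution of $x_{s+1}$ given $Y_s$. Let $h(s)$ be the expected relative entropy of $p_s$ with respect to the uniform measure on $\Omega$. By exchangeability and convexity, $h$ is nondecreasing, and the chain rule gives
\begin{equation}\label{eq:chain}
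\sum_{s<m}h(s)=\ex\log D_m(x_1,\dots,x_m)\le m\log b.
\end{equation}
There are $(n)_s$ matchings that cover a given set of $s$ rows, so for any $\delta>0$,
\begin{equation}\label{eq:typical}
\Pr\bigl(R(Y_s)<\delta\bigr)\le\delta.
\end{equation}

We use Condition~\eqref{eq:g2} only in the next lemma.

\begin{lemma}\label{lem:expansion}
Let $\mu$ be global and let $\eta>0$. There is a $\gamma$ with $0<\gamma\le\min\{\eta,1/6\}$ such that the following holds for large $n$. Let $Y$ be a matching of size $s\le\gamma n$ with $R(Y)\ge e^{-\gamma n}$. Let $A$ be a set of rows and $B$ a set of columns, both missed by $Y$, with $\min\{|A|,\,n-s-|A|\}\ge\eta n$. Then
\[
\ex\bigl[\,|\sigma(A)\mathbin\triangle B|\bigm|Y\subseteq\sigma\bigr]\ge\gamma n.
\]
\end{lemma}

\begin{proof}
By taking complements among the rows and columns missed by $Y$, we may assume that $|A|\le n/2$. Suppose the conclusion fails. Choose $A'\subseteq A$ of size $j=|A|-s$. With conditional probability at least $1/2$ we have $|\sigma(A')\mathbin\triangle B|\le3\gamma n$, and this leaves at most $2^{H(3\gamma)n}j!$ possibilities for the restriction of $\sigma$ to $A'$. One of them, say $X$, satisfies
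\[
R(Y\cup X)\ge R(Y)\binom{n-s}{|A|-s}2^{-H(3\gamma)n-1}\ge2^{nH(|A|/n)-\epsilon n-o(n)},
\]
where $\epsilon\to0$ as $\gamma\to0$. Since $|Y\cup X|=|A|$, this contradicts~\eqref{eq:g2} once $\epsilon<\theta H(\eta)$.
\end{proof}

\section{Exterior powers}

The symbol $\|\cdot\|$ denotes the Euclidean norm, also for matrices and tensors, and $\|\cdot\|_\op$ denotes the operator norm. For an $n\times n$ matrix $G$, let $\Lambda^kG$ be the matrix of its $k\times k$ minors $\det G_{A,B}$. Let $Q$ be the orthogonal projection onto the vectors with sum zero. These vectors form the standard module of $\sym(n)$, and its exterior powers are the modules of hook shape. Define
\[
\xi_k=\|\ex\,\Lambda^k(Q\sigma Q)\|^2,\qquad \psi_k=\|\ex\,\Lambda^k\sigma\|^2 .
\]
Since $\Lambda^kQ$ is an orthogonal projection, $0\le\xi_k\le\psi_k$. The following formula is the starting point of~\cite{KLR}.

\begin{lemma}\label{lem:hooks}
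Let $n$ be odd, and suppose all permutations in the support of $\mu$ have the same sign. If $\sigma$ and $\tau$ are independent with distribution $\mu$, then
\[
n\Pr(\sigma^{-1}\tau\text{ is an $n$-cycle})
=2\sum_{k<(n-1)/2}(-1)^k\xi_k+(-1)^{(n-1)/2}\xi_{(n-1)/2}.
\]
\end{lemma}

\begin{proof}
Let $g$ be the operator by which $\sigma^{-1}\tau$ acts on the standard module. Then $\det(I-g)$ is $n$ if $\sigma^{-1}\tau$ is an $n$-cycle, and is $0$ otherwise. Also $\det(I-g)=\sum_k(-1)^k\tr\Lambda^kg$, and $\ex\tr\Lambda^kg=\xi_k$. Finally, $g$ is orthogonal with determinant $1$, so $\tr\Lambda^{n-1-k}g=\tr\Lambda^kg$.
\end{proof}

To estimate $\psi_k$ we work in the space $\bigoplus_k\Lambda^k\re^n\otimes\Lambda^k\re^n$. An element $F$ of it is a real function on the pairs $(A,B)$, where $A$ is a set of rows and $B$ is a set of columns of the same size. We call this size the \textsl{degree}. The element $F$ determines the polynomial
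\[
f_F(G)=\sum_{A,B}F(A,B)\det G_{A,B}.
\]
Let $\iota_v$ be the interior product with a vector $v$. Put $\iota_{ij}=\iota_{e_i}\otimes\iota_{e_j}$, so that $(\iota_{ij}F)(A,B)$ is $\pm F(A\cup\{i\},B\cup\{j\})$ if $i\notin A$ and $j\notin B$, and is $0$ otherwise. For a matrix $M$ put $\iota_M=\sum M_{ij}\iota_{ij}$. These operators commute. By Laplace expansion, the derivative of $f_F$ in the direction $M$ is $f_{\iota_MF}$.

The next inequality is a form of Yang's bound for pairs of fermions~\cite{Y}.

\begin{lemma}\label{lem:contraction}
If $F$ has degree at most $k$, then $\|\iota_MF\|\le\sqrt k\,\|M\|\,\|F\|$.
\end{lemma}

\begin{proof}
Take a singular value decomposition $M=\sum_i\lambda_iv_iw_i^T$. Then $\iota_M=\sum_i\lambda_i\,\iota_{v_i}\otimes\iota_{w_i}$. We have $\|\iota_{w_i}\|_\op\le1$ and $\sum_i\|(\iota_{v_i}\otimes I)F\|^2\le k\|F\|^2$. Now apply the Cauchy-Schwarz inequality.
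\end{proof}

For a general polynomial of degree $k$ in Gaussian variables, the ratio of the $L^p$ norm to the $L^2$ norm can be about $p^{k/2}$. For linear combinations of minors, the base of the exponential does not depend on $p$.

\begin{lemma}\label{lem:gauss}
Let $T$ be homogeneous of degree $k$, and let $G$ have independent standard normal entries. For every $p\ge2$,
\[
\|f_T(G)\|_{L^p}\le e^{p/2}\,2^{k/2}\,\|f_T(G)\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Assume $T\ne0$, and let $G'$ be an independent copy of $G$. By Taylor's formula, $f_T(G+G')=f_F(G')$ with $F=\exp(\iota_G)T$. Let $F_j$ be the part of $F$ of degree $j$. The minors of $G'$ are orthogonal, and those of order $j$ have mean square $j!$. So
\[
\Phi(G):=\ex_{G'}f_T(G+G')^2=\sum_jj!\,\|F_j\|^2 .
\]
The term $j=k$ shows that $\Phi>0$, and the term $j=0$ shows that $\Phi(G)\ge f_T(G)^2$. By homogeneity, $\ex\Phi=2^k\ex f_T(G)^2$.

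The derivative of $F_j$ in the direction $M$ is $\iota_MF_{j+1}$. By Lemma~\ref{lem:contraction}, the derivative of $\Phi$ in this direction has absolute value at most
\[
2\|M\|\sum_j\sqrt{j!}\,\|F_j\|\cdot\sqrt{(j+1)!}\,\|F_{j+1}\|\le2\|M\|\,\Phi .
\]
Thus $g=\frac12\log\Phi$ is $1$-Lipschitz. The Gaussian concentration inequality~\cite[Theorem~5.5]{BLM} states that any such function satisfies $\ex e^{pg}\le\exp(p\,\ex g+p^2/2)$. Since $|f_T|\le e^g$ and $\ex g\le\frac12\log\ex\Phi$, the lemma follows.
\end{proof}

Call a function $u$ on $\Omega^k$ \textsl{doubly alternating} if $u((i_1,j_1),\dots,(i_k,j_k))$ is alternating in $i_1,\dots,i_k$ and also in $j_1,\dots,j_k$. Such a function is symmetric in its $k$ arguments. Let $\mathcal S$ be the operator that averages a function on $\Omega^m$ over all permutations of its $m$ arguments.

\begin{corollary}\label{cor:sym}
For $a=1,\dots,r$, let $u_a$ be doubly alternating on $\Omega^{k_a}$ with $|u_a|\le1$. Put $m=\sum k_a$. Then the $L^2$ norm of $\mathcal S(u_1\otimes\dots\otimes u_r)$, for the uniform probability measure on $\Omega^m$, is at most
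\[
e^{r^2}\,2^{m/2}\Bigl(\frac{k_1!\cdots k_r!}{m!}\Bigr)^{1/2}.
\]
\end{corollary}

\begin{proof}
The polynomial $P_a=\sum_{z\in\Omega^{k_a}}u_a(z)\prod_iG_{z_i}$ is a linear combination of minors of order $k_a$, and $\ex P_a^2=k_a!\,\|u_a\|^2$. The component of degree $m$ in the Hermite expansion of $\prod P_a$ has mean square $m!\,\|\mathcal S(u_1\otimes\dots\otimes u_r)\|^2$. By H\"older's inequality and Lemma~\ref{lem:gauss}, this is at most
\[
\prod_a\|P_a\|_{L^{2r}}^2\le\prod_ae^{2r}\,2^{k_a}\,k_a!\,\|u_a\|^2 .
\]
Divide by $m!\,|\Omega|^m$ and use $\|u_a\|^2\le|\Omega|^{k_a}$.
\end{proof}

\section{Exterior powers of bounded degree}

In this section we show that the first few terms in Lemma~\ref{lem:hooks} have a positive sum. We approximate $D_k$ by a mixture of product densities, using the conditioning argument of~\cite{RT,BH}. Each pair of product densities then contributes a positive determinant.

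\begin{lemma}\label{lem:small}
Let $\mu$ be global. There is a $\beta>0$ such that, for every sufficiently large fixed $k_0$ and all large $n$,
\[
\sum_{k\le k_0}(-1)^k\xi_k\ge\beta .
\]
\end{lemma}

\begin{proof}
Fix $k_0$ and a small $\delta>0$. By~\eqref{eq:chain} and the monotonicity of $h$, we have $h(s)\le2\log b$ for $s\le n/2$. So there is an $s$, bounded in terms of $b$, $k_0$ and $\delta$, with $h(s+k_0)-h(s)\le\delta$. Write $Y=Y_s$ and $p=p_s$. For $k\le k_0$, the expected relative entropy of the conditional law of $(x_{s+1},\dots,x_{s+k})$ with respect to $p^{\otimes k}$ is
\begin{equation}\label{eq:product}
\sum_{a<k}\bigl(h(s+a)-h(s)\bigr)\le k_0\delta .
\end{equation}
Call $Y$ \textsl{typical} if $R(Y)\ge\delta$. By~\eqref{eq:typical} this has probability at least $1-\delta$. Given a typical $Y$, the next $m$ edges have density at most $Kb^m$ by~\eqref{eq:density}, where $K=b^s/\delta$ is bounded. All the $o(1)$ terms below are uniform over typical $Y$.

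First we truncate $p$. Let $S$ be the set of edges on which $p>2b/n^2$, and let $w=p(S)$. The uniform measure of $S$ is at most $w/(2b)$. Fix $m$ with $2^m\ge2K$. The conditional probability that the next $m$ edges all lie in $S$ is at most $K(w/2)^m\le w^m/2$. Given $\sigma$, these edges are a sample without replacement, so by Jensen's inequality the same probability is at least $w^m-o(1)$. Hence $w=o(1)$.

Regard $p$ as a matrix. Let $V$ be obtained from $np$ by replacing the entries in $S$ by zero, and let $W=(n-s)p$. Then $W$ is doubly stochastic on the rows and columns missed by $Y$, and its entries are at most $Kb/n$. The entries of $V$ are at most $2b/n$, and
\[
\|V\|^2\le2b,\qquad\|V-W\|=o(1).
\]

Next we bound the second singular value of $W$. View $W$ as a weighted bipartite graph on $2(n-s)$ vertices. Consider a set of rows $A$ and a set of columns $B$ in this graph, with $v=|A|+|B|\le n-s$. The weight of the edges leaving $A\cup B$ is
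\[
v-2W(A\times B)=\ex\bigl[\,|\sigma(A)\mathbin\triangle B|\bigm|Y\bigr].
\]
If $v\le n/(Kb)$, then $W(A\times B)\le Kbv^2/(4n)\le v/4$. If $n/(Kb)<v\le n/(4b)$, then $W(A\times B)\le bv^2/(2n)+wn\le v/4$. In both cases the weight leaving is at least $v/2$, and the same is true if $|A|$ and $|B|$ differ by at least $v/2$. In the remaining case,
\[
\min\{|A|,\,n-s-|A|\}\ge v/4\ge n/(16b),
\]
and Lemma~\ref{lem:expansion} shows that the weight is at least $\gamma v$. Here $\gamma$ does not depend on $k_0$ or $\delta$.

So the conductance is at least $\gamma$. By Cheeger's inequality~\cite{LP}, the second singular value of $W$ is at most $1-\gamma^2/2$. The leading singular vectors are constant on the rows and columns missed by $Y$, so their images under $Q$ have norm $o(1)$. Therefore $Z=QVQ$ satisfies
\[
\|Z\|_\op\le1-\gamma^2/3,\qquad\|Z\|^2\le2b .
\]

Let $Z$ and $Z'$ arise from typical $Y$ and $Y'$. The eigenvalues $\lambda_i$ of the real matrix $Z^TZ'$ satisfy $|\lambda_i|\le1-\gamma^2/3$ and $\sum|\lambda_i|\le\|Z\|\,\|Z'\|\le2b$. Hence
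\[
\sum_k(-1)^k\langle\Lambda^kZ,\Lambda^kZ'\rangle=\det(I-Z^TZ')\ge\prod_i(1-|\lambda_i|)\ge e^{-6b/\gamma^2}.
\]
Call the last quantity $4\beta$. As $\|\Lambda^kZ\|^2\le\|Z\|^{2k}/k!$, the $k$th term of the sum has absolute value at most $(2b)^k/k!$. So, if $k_0$ is large, the terms with $k\le k_0$ sum to at least $3\beta$. Put $Z=V=0$ when $Y$ is not typical, and let $1_Y$ be the indicator that $Y$ is typical. Averaging over independent $Y$ and $Y'$ gives
\begin{equation}\label{eq:mixture}
\sum_{k\le k_0}(-1)^k\bigl\|\ex[1_Y\Lambda^kZ]\bigr\|^2\ge3\beta(1-\delta)^2 .
\end{equation}

It remains to compare these terms with $\xi_k$. Let $\widetilde D_k=\ex[1_Y(nV)^{\otimes k}]$. By~\eqref{eq:product}, Pinsker's inequality and the bound $w=o(1)$,
\[
\|D_k-\widetilde D_k\|_{L^1}\le\sqrt{2k_0\delta}+\delta+o(1).
\]
Both functions lie between $0$ and $(2b)^k$, so their $L^2$ distance is also arbitrarily small when $\delta$ is small and $n$ is large. The $(A,B)$ entry of $\ex\Lambda^k\sigma$ is $(n)_kn^{-2k}$ times the signed sum of $D_k$ over the $k!$ matchings from $A$ to $B$. The same entry of $\ex[1_Y\Lambda^kV]$ is $n^{-k}$ times the signed sum of $\widetilde D_k$. By the Cauchy-Schwarz inequality,
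\[
\bigl\|\ex\Lambda^k\sigma-\ex[1_Y\Lambda^kV]\bigr\|\le\bigl\|(n)_kn^{-k}D_k-\widetilde D_k\bigr\|_{L^2}.
\]
Multiplying on both sides by $\Lambda^kQ$ does not increase this distance. So each $\xi_k$ with $k\le k_0$ is arbitrarily close to the corresponding squared norm in~\eqref{eq:mixture}, and the lemma follows.
\end{proof}

\section{Exterior powers of intermediate degree}

The level-$d$ inequalities for global sets (see~\cite{KL}) suggest a bound of the form $\psi_k\le C^k$. We need decay in $k$, and we get it from Corollary~\ref{cor:sym}.

\begin{lemma}\label{lem:medium}
For every $c\ge1$ there are $C$ and $\eta\in(0,1/4)$ such that~\eqref{eq:g1} implies
\[
\psi_k\le C\,2^{-k}\qquad\text{for }1\le k\le\eta n .
\]
\end{lemma}

\begin{proof}
Define a doubly alternating function by
\[
u((i_1,j_1),\dots,(i_k,j_k))=c^{-k}\binom nk\,\ex\det(\sigma_{i_aj_{a'}})_{a,a'=1}^k .
\]
By~\eqref{eq:g1}, the expectation has absolute value at most $k!\,c^k/(n)_k$, so $|u|\le1$. For a permutation $\tau$, let $U(\tau)$ be the average of $u$ over the $k$-subsets of the edges of $\tau$. Then
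\[
\langle\ex\Lambda^k\sigma,\Lambda^k\tau\rangle=c^kU(\tau),
\]
and so $\psi_k=c^k\,\ex U(\sigma)$.

Fix an even integer $r\ge6$ with $\sqrt2\,b\,(2e/r)^{1/4}\le1/(2c)$. Choose $r$ independent uniformly random $k$-tuples $A_1,\dots,A_r$, each consisting of distinct rows. By Jensen's inequality,
\begin{equation}\label{eq:moment}
(\ex U)^r\le\ex U^r=\ex\prod_{a=1}^ru(\sigma|_{A_a}).
\end{equation}
Let $O$ be the set of rows that occur in more than one tuple. If the $rk$ rows are drawn one at a time, then each repeats an earlier one with conditional probability at most $rk/(n-k)\le2r\eta$. So, if $\eta$ is small enough,
\[
\Pr(|O|\ge k/2)\le2^{rk}(2r\eta)^{k/2}\le(2c)^{-rk}.
\]

Now condition on the pattern of equalities among the $rk$ positions, and suppose that $q=|O|<k/2$. The distinct rows that occur form a uniformly random tuple of distinct rows. Let $k_a=|A_a\setminus O|$ and $m=\sum k_a$, so that $rk/2\le m\le rk-q$. The conditional expectation of the product in~\eqref{eq:moment} is
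\[
\int D_{q+m}(z,x)\,(u_1^z\otimes\dots\otimes u_r^z)(x)\,dx\,dz .
\]
Here $z\in\Omega^q$ lists the edges in the rows of $O$, and $u_a^z$ is obtained from $u$ by substituting the edges of $z$ that belong to $A_a$. The integral is with respect to uniform probability measures.

Each $u_a^z$ is doubly alternating and bounded by $1$. As $D_{q+m}$ is symmetric in $x$, we may apply $\mathcal S$ to the tensor product without changing the integral. Also
\[
\frac{k_1!\cdots k_r!}{m!}\le\Bigl(\frac{ek}m\Bigr)^m\le\Bigl(\frac{2e}r\Bigr)^{rk/2}.
\]
By~\eqref{eq:density} and Corollary~\ref{cor:sym}, the integral is at most
\[
b^{rk}\,e^{r^2}\,2^{rk/2}(2e/r)^{rk/4}\le e^{r^2}(2c)^{-rk}.
\]
Thus $(\ex U)^r\le(1+e^{r^2})(2c)^{-rk}$, and the lemma holds with $C=2e^r$.
\end{proof}

\section{Exterior powers of large degree}

When $k$ is linear in $n$, Condition~\eqref{eq:g1} is not enough. For example, $\psi_k\ge1$ if some fixed minor of order $k$ always equals $1$. We use Lemma~\ref{lem:expansion} to show that every linear combination of large minors is usually very small, and then we adjust the measure.

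\begin{lemma}\label{lem:martingale}
Let $\mu$ be global and $0<\eta<1/4$. There is a $\kappa>0$ such that the following holds for large $n$. If $\|T\|=1$ and $T$ is supported on degrees between $\eta n$ and $n/2$, then
\[
\Pr\bigl(|f_T(\sigma)|\le e^{-\kappa n}\bigr)\ge1/2 .
\]
\end{lemma}

\begin{proof}
We reveal the edges $x_1,\dots,x_n$ in turn, and substitute them into $f_T$. Put $F^0=T$. If $x_{s+1}=(i,j)$, let
\[
F^{s+1}=\Pi F^s+\iota_{ij}F^s,
\]
where $\Pi$ replaces the value at $(A,B)$ by zero whenever $i\in A$ or $j\in B$. Then $F^s$ is supported on the rows and columns missed by $Y_s$, and on degrees between $\eta n-s$ and $n/2$. Since $f_{F^s}$ is affine in each entry, we have $f_{F^s}(\sigma)=f_T(\sigma)$ for every $s$. In particular, $\|F^n\|=|f_T(\sigma)|$. Expanding the square gives
\begin{equation}\label{eq:step}
\|F^{s+1}\|^2={\sum}'F^s(A,B)^2+2\langle F^s,\iota_{ij}F^s\rangle,
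\end{equation}
where the sum omits the pairs for which exactly one of $i\in A$ and $j\in B$ holds. We estimate the conditional expectation of each term, given $x_1,\dots,x_s$.

Apply Lemma~\ref{lem:expansion} with $\eta/2$ to obtain $\gamma$. Let $g_s=1$ if $s\le\gamma n$ and $R(Y_s)\ge e^{-\gamma n}$, and let $g_s=0$ otherwise. The conditional probability that $(A,B)$ is omitted is
\[
\ex\bigl[\,|\sigma(A)\mathbin\triangle B|\bigm|Y_s\bigr]/(n-s).
\]
For $(A,B)$ in the support of $F^s$, this is at least $\gamma g_s$. So the first term in~\eqref{eq:step} has conditional expectation at most $(1-\gamma g_s)\|F^s\|^2$.

For the second term, let $M$ be obtained from the matrix $p_s$ by replacing the entries larger than $n^{-7/4}$ by zero, and let $w_s$ be the sum of the entries removed. Then $\|M\|\le n^{-7/8}$. By Lemma~\ref{lem:contraction} and the bound $\|\iota_{ij}\|_\op\le1$, the conditional expectation of the second term is at most $2(n^{-3/8}+w_s)\|F^s\|^2$. It follows that
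\[
\|F^t\|^2\exp\Bigl(\sum_{s<t}\bigl(\gamma g_s-2n^{-3/8}-2w_s\bigr)\Bigr),\qquad t=0,\dots,n,
\]
is a nonnegative supermartingale with initial value $1$. Its final value is at most $n$ with probability at least $1-1/n$.

By~\eqref{eq:typical}, we have $\sum g_s\ge\gamma n$ with probability $1-o(1)$. The relative entropy of $p_s$ with respect to the uniform measure is at least $\frac14w_s\log n-1$, so~\eqref{eq:chain} gives $\ex\sum w_s=O(n/\log n)$. Hence, with probability $1-o(1)$,
\[
f_T(\sigma)^2\le e^{-\gamma^2n+o(n)} .
\]
These estimates do not depend on $T$, and we may take $\kappa=\gamma^2/3$.
\end{proof}

\begin{corollary}\label{cor:large}
Under the same hypotheses, for large $n$ there is a probability measure $\nu\le2\mu$ for which
\[
\sum_{\eta n\le k\le n/2}\psi_k\le e^{-2\kappa n}.
\]
\end{corollary}

\begin{proof}
As $\nu$ ranges over the probability measures with $\nu\le2\mu$, the vectors
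\[
v(\nu)=(\ex_\nu\Lambda^k\sigma)_{\eta n\le k\le n/2}
\]
form a compact convex set. Let $v$ be its point of least norm. If $v\ne0$, put $T=v/\|v\|$. Then $\ex_\nu f_T=\langle T,v(\nu)\rangle\ge\|v\|$ for every such $\nu$. By Lemma~\ref{lem:martingale}, one admissible choice is $\mu$ conditioned on $|f_T|\le e^{-\kappa n}$. Therefore $\|v\|\le e^{-\kappa n}$.
\end{proof}

\section{The largest cocliques}

We first combine the estimates for the three ranges of $k$.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
If $n$ is even, condition on an edge $e$ that has probability at least $1/n$. This gives a measure on $\sym(n-1)$ whose value of $R$ at $X$ is at most $R(X\cup\{e\})$, so it is global. Hence we may assume that $n$ is odd, and look for an $n$-cycle. After conditioning on the more likely sign, we may also assume that all permutations in the support have the same sign.

Let $c$ be the constant in~\eqref{eq:g1} for this measure. Take $C$ and $\eta$ from Lemma~\ref{lem:medium} for the constant $2c$, and take $\nu$ from Corollary~\ref{cor:large}. Then $\nu$ is global with constant $2c$, so Lemmas~\ref{lem:small} and~\ref{lem:medium} both apply to it. Choose $k_0$ large enough for Lemma~\ref{lem:small}, and with $C2^{-k_0}\le\beta/2$. By Lemma~\ref{lem:hooks} applied to $\nu$,
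\[
n\Pr(\sigma^{-1}\tau\text{ is an $n$-cycle})\ge2\bigl(\beta-C2^{-k_0}-e^{-2\kappa n}\bigr),
\]
which is positive for large $n$.
\end{proof}

To find a global measure inside a coclique we fix edges, guided by the following potential. Let $0<y<1$ and $L\ge1$. Consider a finite decreasing sequence of nonnegative real numbers. A step from $a$ to $a-d$ may be charged $Ld$, in which case we call it \textsl{linear}. If $d\le a/2$, it may be charged $aH(d/a)$ instead. For $0\le z\le1$, let $\phi(z)$ be the infimum of the total charge over the sequences that start at $z$ and end in $[0,y]$. Then $\phi$ vanishes on $[0,y]$, and
\begin{equation}\label{eq:phi}
\phi(a)-\phi(a-d)\le Ld,\qquad\phi(a)-\phi(a-d)\le aH(d/a)\quad\text{if }d\le a/2 .
\end{equation}

\begin{lemma}\label{lem:phi}
For fixed $y$, we have $\liminf_{L\to\infty}\phi(1)\ge\rho(y)$.
\end{lemma}

\begin{proof}
Take a sequence starting at $1$. We may assume that its charge is at most $2$ and, by shortening its final step, that it ends at $y$. The linear steps then have total length at most $2/L$. So the lengths $d_1,d_2,\dots$ of the other steps sum to $1-y'$, where $y\le y'\le y+2/L$. We have
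\[
aH(d/a)=-d\log_2d+a\log_2a-(a-d)\log_2(a-d),
\]
and $z\log_2z$ is Lipschitz on $[y,1]$. Telescoping shows that the charge is at least
\[
-\sum_id_i\log_2d_i-y'\log_2y'-O_y(1/L).
\]
Each $d_i$ is at most half of the point at which its step begins, so any $j$ of the $d_i$ sum to at most $1-2^{-j}$. Hence the $d_i$ are majorized by the vector~\eqref{eq:greedy} for $y'$ with its last entry removed. Since $-z\log_2z$ is concave, the charge is at least $\rho(y')-O_y(1/L)$. The lemma follows from the continuity of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:chi} and Lemmas~\ref{lem:construction} and~\ref{lem:bipartite}, it remains to prove the upper bound on $\alpha$ for $K_{n,n}$. Let $y_0=\lim\ell/n$. There is nothing to prove if $y_0=1$. Otherwise fix $y\in(y_0,1)$, $L\ge1$ and $\theta\in(0,1)$, and let $\phi$ be as above.

Let $\mathcal F$ be a coclique in $\Gamma(n,\ell)$. For a matching $X$, let $d(X)$ be the proportion of the permutations containing $X$ that belong to $\mathcal F$. We claim that, for large $n$,
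\begin{equation}\label{eq:claim}
\log_2d(\emptyset)+(1-\theta)\,n\,\phi(1)\le\theta n .
\end{equation}
Suppose this fails for infinitely many $n$. Choose $X$ to maximize
\[
\log_2d(X)+(1-\theta)\,n\,\phi(1-|X|/n),
\]
and put $m=n-|X|$. The maximum exceeds $\theta n$ and $d(X)\le1$, so $\phi(m/n)>\theta$. By~\eqref{eq:phi}, we get $m\ge yn+\theta n/L\ge\ell+1$ for large $n$.

Delete $X$ from the members of $\mathcal F$ that contain it, and let $\mu$ be the uniform measure on the resulting subset of $\sym(m)$. For a matching $X'$ of size $j$ on the remaining vertices, the choice of $X$ gives
\[
\log_2R(X')=\log_2\frac{d(X\cup X')}{d(X)}\le(1-\theta)\,n\Bigl(\phi\Bigl(\frac mn\Bigr)-\phi\Bigl(\frac{m-j}n\Bigr)\Bigr).
\]
By~\eqref{eq:phi}, this is at most $Lj$, and it is at most $(1-\theta)mH(j/m)$ if $j\le m/2$. So $\mu$ is global. Theorem~\ref{thm:global} now gives $\sigma,\tau\in\mathcal F$ such that $\sigma^{-1}\tau$ is a cycle of length at least $m-1\ge\ell$. These two are adjacent, a contradiction.

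This proves~\eqref{eq:claim}. Let $\theta\to0$, then $L\to\infty$, and then $y\to y_0$. By Lemma~\ref{lem:phi}, we obtain $|\mathcal F|\le n!\,2^{-\rho(y_0)n+o(n)}$.
\end{proof}

\section{Labellings with no zero cycle}

Label the edges of $K_{n,n}$ with vectors in $\mathbb F_2^d$ so that the labels on each cycle have a nonzero sum. Gopalan, Hu, Kopparty, Saraf, Wang and Yekhanin~\cite{G+} showed that the least possible $d$ governs the field size, in characteristic two, of maximally recoverable codes on an $n\times n$ grid with one parity check in each row, one in each column, and one global check. Kane, Lovett and Rao~\cite{KLR} proved that $d\ge n/2-2$, and that $d=3n$ is possible when $n$ is a power of two. The bound in~\cite{CJ} gives $d\ge0.97n$ for large $n$. Theorem~\ref{thm:main} more than doubles this.

\begin{corollary}
If no cycle of $K_{n,n}$ has labels that sum to zero, then $d\ge2n-o(n)$.
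\end{corollary}

\begin{proof}
As in~\cite{KLR}, colour each perfect matching with the sum of its labels. Two perfect matchings that differ by a single cycle receive different colours. Hence $2^d\ge\chi(\Gamma(n,2))=4^{n+o(n)}$.
\end{proof}

\end{document}
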